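\documentclass[10pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Kn}{K^{\rm num}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\TrPic}{TrPic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\cone}{cone}
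\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tw}{Tw}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[Groups acting on categories generated by two spherical objects]{Every countable group acts faithfully on a category generated by two spherical objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every countable group acts faithfully on a triangulated category that is generated by two spherical objects and has finite dimensional total morphism spaces. The field and the Calabi--Yau dimension can be prescribed, and the two objects can be replaced by spherical sequences of any length and sphericity. No nontrivial element of the group acts as a product of shifts, spherical twists and numerically trivial autoequivalences. In particular, every countable group embeds in the derived Picard group of a proper dg algebra. The cohomology of this dg algebra can be taken to be the same for all groups. We also show that no such theorem holds for finite dimensional algebras.
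\end{abstract}

\maketitle

\section{Introduction}

Twists along spherical objects, introduced by Seidel and Thomas \cite{ST}, are the main source of hidden symmetries of triangulated categories. The groups that they generate are rather rigid. An $ADE$-configuration of spherical objects of dimension different from $1$ gives a faithful action of a braid group \cite{ST,BT,NV}. Two spherical objects with enough morphisms between them give a free group \cite{Kea,Vo,BaK}. Volkov \cite{Vo} found the complete list of groups generated by two twists along spherical sequences. It is short, and apart from a few special cases the group depends only on the lengths of the sequences and the number of morphisms between them.

One of the reasons to study these groups is the wish to describe all autoequivalences. The relevant group is the derived Picard group, see \cite{RZ,Ye} for algebras and \cite{Ke2,To} for dg algebras. It has been expressed through braid groups for several families of selfinjective algebras \cite{VZ,Vo,No}. In the case treated in \cite{Vo} the category of perfect complexes is generated by two spherical sequences, and the derived Picard group is generated by the two twists, the shift and the automorphisms of the algebra. General structure results concern the continuous part of the derived Picard group \cite{Ye,Ke2,Op}. The discrete part need not be finitely generated, as is already the case for automorphisms of projective varieties \cite{Le}. This leads to two questions. Which groups can act faithfully on a triangulated category that has a generator and finite dimensional total morphism spaces? If such a category is generated by spherical sequences, how far can its autoequivalences be from products of twists?

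For countable groups we answer both questions: there is no restriction at all, and two spherical generators are enough. Given a countable group $\Gamma$ and integers $k\ge1$ and $m$, we construct a proper dg algebra whose perfect derived category is generated by two $m$-spherical sequences of length $k$ and whose derived Picard group contains $\Gamma$. The subgroup $\Gamma$ intersects trivially the subgroup generated by the shift, all spherical twists and all numerically trivial autoequivalences. For example, there is one $2$-Calabi--Yau category generated by two spherical objects on which all finitely presented groups act faithfully. We do not compute the whole derived Picard groups of these examples.

The difficulty is to have both finiteness conditions at once. The group $\Gamma$ acts on the direct sum of copies of the bounded derived category of $\kk$ indexed by $\Gamma$, but this sum has no generator. It acts on the polynomial algebra with variables indexed by $\Gamma$, but this algebra is not proper. Moreover, only countably many finitely generated groups lie in derived Picard groups of finite dimensional algebras (Proposition \ref{count}), so the group has to be encoded in higher products. Efimov \cite{Ef} discovered that higher products can make a proper dg algebra very different from a finite dimensional one. We do not know of an earlier construction that realizes arbitrary groups as symmetries in this way.

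We start with a category built on a Cayley graph. It is proper and carries the required action, but has no generator. We then enlarge each object by an infinite direct sum. This is done so that a certain complex made of two objects at a vertex acquires direct summands that connect this vertex to its neighbours. By symmetry, these two objects then generate everything. The infinite sums create infinitely many new morphisms, and the main step is to cancel almost all of them equivariantly by a square-zero extension. The general tools that we use are twisted complexes \cite{BK}, Drinfeld quotients \cite{Dr}, gluing of dg categories \cite{KL}, trivial extensions and their cyclic covers \cite{HW}, and the embedding theorem of Higman, Neumann and Neumann \cite{HNN}.

\section{Spherical sequences and derived Picard groups}

Everything is linear over an arbitrary field $\kk$, and $D=\Hom_\kk(-,\kk)$. The {\it fibre} of a closed morphism $f$ of degree zero is $\cone(f)[-1]$. For a dg category $\sC$ we write $\Mod\sC$ for the dg category of right dg modules and $\Tw\sC$ for the dg category of finite one-sided twisted complexes \cite{BK}. The category $H^0(\Tw\sC)$ is triangulated. The perfect derived category of $\sC$ is denoted by $\per\sC$.

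A dg category, or a dg algebra, is {\it proper} if each of its morphism complexes has finite dimensional total cohomology. A set of objects {\it generates} a triangulated category if it is not contained in a smaller triangulated subcategory closed under direct summands. If objects $X_1,\dots,X_n$ of $\sC$ generate $\per\sC$, then $\sC$ is derived Morita equivalent to the dg algebra $\bigoplus_{i,j}\sC(X_i,X_j)$, see \cite{Ke1}. An object $X$ of $\sC$ is {\it exceptional} if $H^*\sC(X,X)$ is one dimensional.

Let $\sC$ be proper and $\sT=\per\sC$. We write $\sS X\cong X'$ if the functors $\Hom_\sT(-,X')$ and $D\Hom_\sT(X,-)$ are isomorphic. The following definition is the one used in \cite{Vo}.

\begin{Def}
Objects $E_i\in\sT$ ($i\in\ZZ/k\ZZ$) form an {\it $m$-spherical sequence of length $k$} if there are integers $m_i$ with sum $m$ such that $\sS E_i\cong E_{i+1}[m_i]$ and the space $\bigoplus_{i,j,l}\Hom_\sT(E_i,E_j[l])$ has a basis consisting of the identities and of morphisms $f_i:E_i\rightarrow E_{i+1}[m_i]$ with $f_{i+1}[m_i]f_i=0$. For $k=1$ one speaks of an {\it $m$-spherical object}.
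\end{Def}

We denote both the sequence and the object $\bigoplus_iE_i$ by $E$. The {\it twist} along $E$ is the autoequivalence $T_E$ that sends $X$ to the cone of the evaluation map $\bigoplus_i\mathrm{RHom}(E_i,X)\otimes E_i\rightarrow X$.

The {\it derived Picard group} $\TrPic(\sC)$ consists of the quasi-isomorphism classes of dg bimodules that are invertible for the derived tensor product. It is invariant under derived Morita equivalence and acts on $\per\sC$, see \cite{To}. An action of a group on a dg category will always mean a strict action by dg automorphisms. It induces a homomorphism to the derived Picard group.

Let $\chi(X,X')=\sum_l(-1)^l\dim_\kk\Hom_\sT(X,X'[l])$ be the Euler form. Let $\Kn(\sT)$ be the quotient of $K_0(\sT)\otimes\mathbb{Q}$ by the subspace of all $x$ with $\chi(-,x)=0$.

\begin{Def}
An autoequivalence of $\sT$ is {\it numerically small} if the operator that it induces on $\Kn(\sT)$ differs from $\Id$ or from $-\Id$ by an operator of finite rank.
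\end{Def}

Numerically small autoequivalences form a normal subgroup. It contains the shift and all autoequivalences acting trivially on $\Kn(\sT)$. It also contains the twist along every spherical sequence, because $[T_EX]=[X]-\sum_i\chi(E_i,X)[E_i]$. We can now state our main result.

\begin{theorem}\label{main}
Let $\Gamma$ be a countable group and let $k\ge1$ and $m$ be integers. There are a proper dg algebra $\Lambda$, two $m$-spherical sequences $E$ and $E'$ of length $k$ in $\per\Lambda$ and a homomorphism $\rho:\Gamma\rightarrow\TrPic(\Lambda)$ with the following properties.
\begin{enumerate}
\item One has $\Lambda\cong E\oplus E'$ in $\per\Lambda$, so that $E$ and $E'$ generate $\per\Lambda$. If $k=1$, then $\per\Lambda$ is $m$-Calabi--Yau.
\item If $\gamma\ne1$, then $\rho(\gamma)$ is not numerically small. In particular, $\rho$ is injective, and its image intersects trivially the subgroup generated by the shift, all spherical twists and all numerically trivial autoequivalences.
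\item The homomorphism $\rho$ comes from an action of $\Gamma$ on a dg category that is derived Morita equivalent to $\Lambda$.
\end{enumerate}
\end{theorem}

One spherical object would not be enough. By the classification in \cite{KYZ}, the category generated by it has a cyclic Grothendieck group, and so all of its autoequivalences are numerically small.

Most of the work goes into the following statement about exceptional objects. Note that its two generators have morphisms in both directions.

\begin{theorem}\label{exc}
Let $G$ be a finitely generated group. There is a proper dg category $\sG$ with an action of $G$ such that
\begin{enumerate}
\item $\per\sG$ is generated by two exceptional objects $e_0,e_1$ of $\sG$;
\item there are objects $L,N$ of $\sG$ such that, for all $g,h\in G$, one has $H^*\sG(hL,gN)=0$, while $H^*\sG(gN,hL)$ is one dimensional for $g=h$ and zero for $g\ne h$.
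\end{enumerate}
\end{theorem}

\section{A category attached to a Cayley graph}

Let $G$ be a finitely generated group. Fix a finite subset $S\subset G$ that contains $1$ and generates $G$ as a monoid. Put $I=G\times\ZZ/2\ZZ$. For $v=(g,i)\in I$ and $s\in S$ we write $|v|=i$, $\bar v=(g,i+1)$ and $vs=(gs,i)$.

We define a graded category $\sA$, regarded as a dg category with zero differential. Its objects are $a_v,b_v,c_v,p_v,q_v$ ($v\in I$). A basis of morphisms consists of the identities, the {\it arrows}
$$
a_v\longrightarrow b_v\longleftarrow c_v\longrightarrow p_v,\qquad q_v\longrightarrow p_{vs}\qquad(v\in I,\ s\in S)
$$
of degree $0$, and one morphism $\beta:x_v\rightarrow y_{\bar v}$ of degree $1$ for each $v\in I$, $x\in\{a,b,c\}$ and $y\in\{a,b,c,p\}$. No two arrows are composable. The composition of an arrow and a morphism $\beta$, in either order, is the morphism $\beta$ with the appropriate source and target. The composition of two morphisms $\beta$ is zero.

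The group $G$ acts on $I$ by left multiplication, and hence acts on $\sA$ and on $\sP=\Tw\sA$. All complexes $\sP(X,X')$ are finite dimensional. For fixed $X$ and $X'$ one has $\sP(X,gX')=0$ for all but finitely many $g\in G$.

We denote the cones of the arrows by
\begin{align*}
L_v&=\cone(a_v\rightarrow b_v),&M_v&=\cone(c_v\rightarrow b_v),\\
N_v&=\cone(c_v\rightarrow p_v),&P_{v,s}&=\cone(q_v\rightarrow p_{vs}),
\end{align*}
and for $i\in\ZZ/2\ZZ$ we put
$$
Y_i=\bigoplus_{s\in S}\big(L_{(s,i)}\oplus M_{(s,i+1)}\oplus N_{(s,i+1)}\oplus P_{(1,i),s}\big).
$$

\begin{lemma}\label{cones}
Let $g\in G$, $w\in I$ and $i\in\ZZ/2\ZZ$.
\begin{enumerate}
\item If $|w|=i$, then $\sP(a_w,gY_i)$ is acyclic. If $|w|=i+1$, then $\sP(gY_i,a_w)$ is acyclic.
\item Suppose that a thick subcategory of $H^0(\sP)$ contains $a_{(g,0)}$, $a_{(g,1)}$, $gY_0$ and $gY_1$. Then it contains $b_v,c_v,p_v,q_v$ and $a_{vs}$ for $v=(g,0),(g,1)$ and all $s\in S$.
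\end{enumerate}
\end{lemma}
\begin{proof}
The functor $\sA(a_w,-)$ is nonzero exactly on $a_w,b_w,a_{\bar w},b_{\bar w},c_{\bar w},p_{\bar w}$. The functor $\sA(-,a_w)$ is nonzero exactly on $a_w,a_{\bar w},b_{\bar w},c_{\bar w}$. In both cases the nonzero values are one dimensional, and arrows between the listed objects induce isomorphisms. Therefore, among the complexes of morphisms between $a_w$ and cones of arrows, the only ones that are not acyclic are
\begin{equation}\label{list}
\sP(a_w,M_w),\qquad \sP(a_w,P_{v,s})\ \mbox{ with }vs=\bar w,\qquad \sP(L_w,a_w),\qquad \sP(N_{\bar w},a_w).
\end{equation}
This gives (1). To get (2), move along the zigzag
$$
a_v\rightarrow b_v\leftarrow c_v\rightarrow p_v\leftarrow q_v\rightarrow p_{vs}\leftarrow c_{vs}\rightarrow b_{vs}\leftarrow a_{vs}.
$$
The cone of each of its arrows is a direct summand of $gY_0\oplus gY_1$.
\end{proof}

Next we define a dg functor $\Omega$ from $\sA$ to complexes of vector spaces. For $x\in\{a,b,c,p\}$ the complex $\Omega x_v$ has a basis $\omega_0,\omega_1,\dots$ in degree $0$ and a basis $\omega_1',\omega_2',\dots$ in degree $1$. Its differential is given by $d\omega_0=0$ and $d\omega_n=\omega_n'$ for $n\ge1$. We put $\Omega q_v=\kk\omega_0$. An arrow sends each basis vector to the vector with the same name, and
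$$
\beta\omega_n=\omega_{n+1}',\qquad\beta\omega_n'=0.
$$
Since $d\beta=\beta d=0$ and $\beta\beta=0$, this is a dg functor. Give the vectors $\omega_n,\omega_n'\in\Omega x_v$ the {\it parity} $|v|+n\in\ZZ/2\ZZ$. The differential and all morphisms of $\sA$ preserve parity, so we have a decomposition of dg functors $\Omega=\Omega_0\oplus\Omega_1$. Parity plays no role in signs.

For $g\in G$ let $t_g$ act on $\Omega x_v$ by
$$
t_g\omega_n=\omega_{n-1},\qquad t_g\omega_n'=\omega_{n-1}'\qquad(\omega_{-1}=\omega_0'=0)
$$
if $v\in\{(g,0),(g,1)\}$, and by zero otherwise. These maps commute with $d$ and with $\beta$. They also commute with the arrows, which for $q_v\rightarrow p_{vs}$ follows from $t_g\omega_0=0$. Thus $t_g$ is a closed endomorphism of $\Omega$ of degree $0$, and it reverses parity.

We extend $\Omega$, $\Omega_i$ and $t_g$ to $\sP$. There is an obvious identification $\Omega(hX)=\Omega X$ for $h\in G$, under which $t_{hg}$ corresponds to $t_g$.

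\begin{lemma}\label{omega}
The functor $\Omega$ has the following properties.
\begin{enumerate}
\item For every $X\in\sP$ the space $H^*(\Omega X)$ is finite dimensional. The space $H^*(\Omega a_v)$ is one dimensional of parity $|v|$. If $X$ is the cone of an arrow or $X=gY_i$, then $\Omega X$ is acyclic.
\item One has $t_gt_h=0$ for $g\ne h$. On each $\Omega X$ all but finitely many $t_g$ are zero.
\item For $g\in G$ and $i\in\ZZ/2\ZZ$ there are a twisted complex $X$ whose terms are copies of $a_{(g,0)}$ and $a_{(g,1)}$, and a cocycle $z\in\Omega_iX$ of degree $0$, such that $t_g^7z$ is not a coboundary.
\end{enumerate}
\end{lemma}
\begin{proof}
The cohomology of $\Omega x_v$ is spanned by $\omega_0$, which gives (1). On an object of $\sA$ at most one $t_g$ is nonzero, and on a twisted complex the maps $t_g$ act term by term. This gives (2).

For (3), take $X=\bigoplus_{n=0}^7a_{(g,i+n)}$ with the differential that maps the $n$-th term to the $(n+1)$-st one by $\beta$. Put $z=\sum_{n=0}^7(-1)^n\omega_n$, where $\omega_n$ is taken in the $n$-th term. It has parity $i$, and
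$$
(d+\beta)z=\sum_{n=1}^7(-1)^n\omega_n'+\sum_{n=0}^6(-1)^n\omega_{n+1}'=0.
$$
The element $t_g^7z$ is the vector $-\omega_0$ of the last term. It is not a coboundary, since $\Omega X$ is zero in negative degrees.
\end{proof}

\section{A bimodule that cancels morphisms}

We identify objects of $\sP$ with representable modules and write $\Hom$ for morphism complexes in $\Mod\sP$. Define dg functors $U,W:\sP\rightarrow\Mod\sP$ by
$$
UX=\bigoplus_{(g,i)\in I}\Omega_iX\otimes gY_i,\qquad WX=\bigoplus_{(g,i)\in I}\Omega_{i+1}X\otimes gY_i.
$$
Let $t^4:U\rightarrow U$ and $t^3:U\rightarrow W$ be the natural transformations that act on the summand with index $(g,i)$ by $t_g^4\otimes\Id$ and $t_g^3\otimes\Id$. Put
$$
C=\cone\big(U\oplus U\longrightarrow U\oplus W\big),\qquad(u,u')\longmapsto(t^4u-u',\,t^3u').
$$
This is a model for the cone of $t^3t^4$. It contains the subfunctor $C''=\cone(t^4)$, formed by the first summands, and the quotient is $C'=\cone(t^3)$.

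Let $\iota:W\rightarrow C$ be the inclusion, and let $\kappa:C\rightarrow U[1]$ be the projection to the coordinate $u$. We use the same letters for the induced maps $W\rightarrow C'$ and $C''\rightarrow U[1]$. We have $\kappa\iota=0$, both maps are split as maps of graded modules, and $\Ker\kappa/\iota W=\cone(-\Id_U)$ is contractible. Hence
\begin{equation}\label{kappa}
\kappa:CX/\iota WX\longrightarrow UX[1]\quad\mbox{is a homotopy equivalence for every }X.
\end{equation}
All these functors and maps are $G$-equivariant in the evident way.

The cohomology of $\Hom(WX,UX')$ is in general infinite dimensional. We are going to construct a bimodule that maps to $\Hom(C'X,C''X')$ and accounts for all of this cohomology except a finite dimensional part. The construction rests on the following identity.

\begin{lemma}\label{key}
Let $V$ be a complex. Let $l_g,r_g$ $(g\in G)$ be chain endomorphisms of $V$, almost all zero, such that $l_gr_h=r_hl_g$ for all $g,h$ and $l_gl_h=r_gr_h=0$ for $g\ne h$. For $\alpha\in\{1,2\}$ consider the diagram
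$$
\xymatrix{
\prod_GV\ar[r]^{\partial_1}\ar@{=}[d]&V\oplus V\ar[r]^{\partial_2}\ar[d]^{\varphi_1}&V\ar[d]^{\varphi_2}\\
\prod_GV\ar[r]^-{\delta_1}&\prod_G(V\oplus V)\ar[r]^-{\delta_2}&\prod_GV
}
$$
in which
\begin{align*}
\partial_1(f_g)_g&=\Big(\sum_gl_g^\alpha f_g,\ \sum_gr_g^\alpha f_g\Big),&
\partial_2(x,x')&=\sum_g\big(l_gr_g^3x-l_g^{1+\alpha}r_g^{3-\alpha}x'\big),\\
\delta_1(f_g)_g&=(l_g^4f_g,\ r_g^3f_g)_g,&
\delta_2(x_g,x_g')_g&=(r_g^3x_g-l_g^4x_g')_g,\\
\varphi_1(x,x')&=(l_g^{4-\alpha}x,\ r_g^{3-\alpha}x')_g,&
\varphi_2(x)&=(l_g^{3-\alpha}x)_g.
\end{align*}
Then the rows are complexes and the diagram commutes.
\end{lemma}
\begin{proof}
Clearly $\delta_2\delta_1=0$. All exponents in the formulas are positive, so in every composition the terms with two different indices vanish. This gives $\varphi_1\partial_1=\delta_1$ and
$$
\partial_2\partial_1(f_g)_g=\sum_g\big(l_g^{1+\alpha}r_g^3f_g-l_g^{1+\alpha}r_g^3f_g\big)=0.
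$$
For the same reason, the components with index $g$ of $\varphi_2\partial_2(x,x')$ and of $\delta_2\varphi_1(x,x')$ are both equal to $l_g^{4-\alpha}r_g^3x-l_g^4r_g^{3-\alpha}x'$.
\end{proof}

\begin{lemma}\label{bimod}
There are a $G$-equivariant dg $\sP$-bimodule $J$ and an equivariant morphism of dg bimodules $\varphi:J(X,X')\rightarrow\Hom(C'X,C''X')$ with the following properties.
\begin{enumerate}
\item If $\Omega X$ or $\Omega X'$ is acyclic, then $J(X,X')$ is acyclic.
\item The fibre of the map $J(X,X')\rightarrow\Hom(WX,UX')[1]$, $x\mapsto\kappa\varphi(x)\iota$, has finite dimensional cohomology. It is acyclic if $X=X'=a_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $C'$ and $C''$ are cones, the dg bimodule $\Hom(C'X,C''X')$ is isomorphic to the totalization of the complex
\begin{equation}\label{three}
\Hom(WX,UX')\rightarrow\Hom(WX,UX')\oplus\Hom(UX,UX')\rightarrow\Hom(UX,UX')
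\end{equation}
placed in degrees $-1,0,1$. Its maps are $f\mapsto(t^4f,ft^3)$ and $(x,x')\mapsto xt^3-t^4x'$. The map $\kappa(-)\iota$ is the projection to the first term.

For all $i,j\in\ZZ/2\ZZ$ and $h\in G$ choose homogeneous cocycles that represent a basis of $H^*\sP(Y_i,hY_j)$. Together they form a finite set $\Sigma$. Consider the dg bimodule
$$
V=\Hom_\kk(\Omega X,\Omega X')=\bigoplus_{i,j}V^{i,j},\qquad V^{i,j}=\Hom_\kk(\Omega_iX,\Omega_jX').
$$

Let $y:Y_i\rightarrow hY_j$ be an element of $\Sigma$. Put $l_g(f)=t_{gh}f$ and $r_g(f)=ft_g$. These are bimodule endomorphisms of $V$, and by Lemma \ref{omega}(2) they satisfy the assumptions of Lemma \ref{key} for each pair $X,X'$. Take $\alpha\in\{1,2\}$ congruent to $i+j$ modulo $2$. The map $r_g$ changes the first upper index of $V^{i,j}$ and $l_g$ changes the second one. Therefore the diagram of Lemma \ref{key} restricts to
$$
\xymatrix{
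\prod_GV^{i+1,j}\ar[r]\ar@{=}[d]&V^{i+1,j+\alpha}\oplus V^{i+1+\alpha,j}\ar[r]\ar[d]&V^{i,j+\alpha+1}\ar[d]\\
\prod_GV^{i+1,j}\ar[r]&\prod_G(V^{i+1,j}\oplus V^{i,j})\ar[r]&\prod_GV^{i,j}.
}
$$
Let $J_y$ be the totalization of the upper row, placed in degrees $-1,0,1$, and put $J=\bigoplus_{y\in\Sigma}J_y\otimes\kk y$.

The rule $(f_g)_g\otimes y\mapsto\sum_gf_g\otimes gy$, where $gy:gY_i\rightarrow ghY_j$, maps the lower row tensored by $\kk y$ to the complex \eqref{three}. The sum makes sense because its terms are defined on different summands of the source. Composing with the vertical maps, we obtain $\varphi$. The group $G$ acts on $J$ by the identifications $\Omega(gX)=\Omega X$ and by translating the indices of the products, and $\varphi$ is equivariant. Assertion (1) holds because $V$ is acyclic under its assumption.

For fixed $g$ and $i$, almost all complexes $\sP(gY_i,ghY_j)$ are zero and all of them are finite dimensional. Hence
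$$
\Hom(WX,UX')=\prod_{g,i}\ \bigoplus_{h,j}V^{i+1,j}\otimes\sP(gY_i,ghY_j),
$$
and the map $\bigoplus_{y\in\Sigma}\prod_GV^{i+1,j}\otimes\kk y\rightarrow\Hom(WX,UX')$ is a quasi-isomorphism. So the fibre in (2) is quasi-isomorphic to the subcomplex of $J(X,X')$ formed by the last two terms of the upper rows. This subcomplex is a finite extension of shifts of complexes $V^{i',j'}$, and $i'\ne j'$ in all of them by the choice of $\alpha$. By Lemma \ref{omega}(1), such a complex has finite dimensional cohomology and is acyclic for $X=X'=a_v$.
\end{proof}

\section{Categories with two generators}

In this section we prove Theorems \ref{exc} and \ref{main}. Let $\sP^+=\sP\oplus J$ be the square-zero extension of $\sP$ by $J$. For $x\in J(X,X')$ let $C(x)$ be the composition
$$
CX\longrightarrow C'X\xrightarrow{\varphi(x)}C''X'\longrightarrow CX'.
$$
The product of two such morphisms is zero, because $C''\rightarrow C\rightarrow C'$ is zero. Thus $C$ becomes a dg functor $\sP^+\rightarrow\Mod\sP$.

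Let $\sQ$ and $\sQ^+$ be the Drinfeld quotients \cite{Dr} of $\sP$ and $\sP^+$ by the objects $gY_i$. This means that for each $(g,i)\in I$ we freely adjoin an endomorphism $\varepsilon_{g,i}$ of $gY_i$ of degree $-1$ with $d\varepsilon_{g,i}=\Id$. The group $G$ acts on both quotients, and $\sP^+\rightarrow\sP$ induces a dg functor $\pi:\sQ^+\rightarrow\sQ$ that is surjective on morphisms.

\begin{lemma}\label{kernel}
The inclusion of $J(X,X')$ in the kernel of $\pi:\sQ^+(X,X')\rightarrow\sQ(X,X')$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Filter the kernel by the number $n$ of symbols $\varepsilon$. This is an exhaustive increasing filtration by subcomplexes, and its first term is $J(X,X')$. For $n\ge1$ the $n$-th quotient of the same filtration of $\sQ^+(X,X')$ is a direct sum of complexes
$$
\sP^+(B_n,X')\otimes\sP^+(B_{n-1},B_n)\otimes\dots\otimes\sP^+(X,B_1)[n],
$$
where each of $B_1,\dots,B_n$ has the form $gY_i$. After substituting $\sP^+=\sP\oplus J$, the kernel corresponds to the summands with at least one factor $J$. Such a factor has an argument of the form $gY_i$, and so it is acyclic by Lemmas \ref{omega}(1) and \ref{bimod}(1).
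\end{proof}

The complex $\Omega Y_i$ is contractible, and hence so are the modules $UY_i$, $WY_i$ and $CY_i$. Choose a contraction of $CY_i$ and send $\varepsilon_{g,i}$ to its translate by $g$. This extends $C$ to an equivariant dg functor $\sQ^+\rightarrow\Mod\sP$. There is a second equivariant dg functor $\sQ^+\rightarrow\Mod\sP$. It is defined through $\pi$ and sends $X$ to the restriction $\bar X$ of $\sQ(-,X)$ to $\sP$.

We glue $\Mod\sP$ and $\sQ^+$ along the direct sum of these two functors. To avoid confusion, we write $X^+$ for $X$ regarded as an object of $\sQ^+$. Let $\sU$ be the dg category whose objects are those of $\Mod\sP$ and those of $\sQ^+$, which contains both as full subcategories, and in which
$$
\sU(Z,X^+)=\Hom(Z,\bar X\oplus CX),\qquad\sU(X^+,Z)=0\qquad(Z\in\Mod\sP).
$$
The direct sum of the canonical map $X\rightarrow\bar X$ and of $\iota:WX\rightarrow CX$ is a closed morphism $\psi_X:X\oplus WX\rightarrow X^+$ in $\sU$. It is natural in $X\in\sP$. So we have a dg functor
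$$
\Phi:\sP\rightarrow\Tw\sU,\qquad\Phi X=\cone(\psi_X)[-1].
$$

\begin{Def}
The dg category $\sG$ has the same objects as $\sP$, and $\sG(X,X')=(\Tw\sU)(\Phi X,\Phi X')$.
\end{Def}

Explicitly, $\sG(X,X')$ is the fibre of the map
\begin{equation}\label{homs}
\begin{split}
\Hom(X\oplus WX,X'\oplus WX')\oplus\sQ^+(X,X')&\longrightarrow\Hom(X\oplus WX,\bar X'\oplus CX'),\\
(f,u)&\longmapsto\psi_{X'}f-u\psi_X.
\end{split}
\end{equation}
All choices were made equivariantly. Hence $g\in G$ identifies \eqref{homs} for $X,X'$ with \eqref{homs} for $gX,gX'$, compatibly with composition and with multiplication in $G$. This defines an action of $G$ on $\sG$.

\begin{lemma}\label{proper}
The dg category $\sG$ is proper, and its objects $a_v$ are exceptional. If $\Omega X$ and $\Omega X'$ are acyclic, then $H^*\sG(X,X')\cong H^*\sP(X,X')$.
\end{lemma}
\begin{proof}
The morphisms $\psi_{X'}$ and $u\psi_X$ are given by diagonal matrices. Therefore $\sG(X,X')$ is the direct sum of the fibres $F_1$, $F_2$ and $F_3$ of the maps
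\begin{align*}
\Hom(WX,X')&\rightarrow\Hom(WX,\bar X'),\\
\Hom(X,WX')&\rightarrow\Hom(X,CX'),\\
\sP(X,X')\oplus\Hom(WX,WX')\oplus\sQ^+(X,X')&\rightarrow\sQ(X,X')\oplus\Hom(WX,CX').
\end{align*}

The complex $\Hom(WX,\bar X')=\prod_{g,i}\Hom_\kk\big(\Omega_{i+1}X,\sQ(gY_i,X')\big)$ is acyclic, since $gY_i$ is contractible in $\sQ$. Using this for $F_1$ and \eqref{kappa} for $F_2$, we get quasi-isomorphisms
\begin{equation}\label{cross}
F_1\simeq\prod_{g,i}\Hom_\kk\big(\Omega_{i+1}X,\sP(gY_i,X')\big),\qquad F_2\simeq\bigoplus_{g,i}\Omega_iX'\otimes\sP(X,gY_i).
\end{equation}
Only finitely many terms are nonzero, and each of them has finite dimensional cohomology. Suppose that $X=X'=a_v$. By Lemma \ref{omega}(1), only the terms with $i+1=|v|$ can contribute to $H^*(F_1)$, and only those with $i=|v|$ can contribute to $H^*(F_2)$. These terms are acyclic by Lemma \ref{cones}(1).

The complex $F_3$ contains as a subcomplex the fibre $F_4$ of
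$$
\Hom(WX,WX')\oplus\Ker\pi\rightarrow\Hom(WX,CX').
$$
The quotient $F_3/F_4$ is the fibre of $\sP(X,X')\oplus\sQ(X,X')\rightarrow\sQ(X,X')$. The second component of this map is $-\Id$, so $F_3/F_4\simeq\sP(X,X')$. By Lemma \ref{kernel} and \eqref{kappa}, the complex $F_4$ is quasi-isomorphic to the fibre of
$$
J(X,X')\rightarrow\Hom(WX,UX')[1],\qquad x\mapsto\kappa C(x)\iota=\kappa\varphi(x)\iota.
$$
By Lemma \ref{bimod}(2), its cohomology is finite dimensional and vanishes for $X=X'=a_v$.

Thus $\sG$ is proper and $H^*\sG(a_v,a_v)\cong\sA(a_v,a_v)=\kk$. If $\Omega X$ and $\Omega X'$ are acyclic, then so are $F_1$, $F_2$, $J(X,X')$ and $\Hom(WX,UX')$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{gener}
The objects $a_{(1,0)}$ and $a_{(1,1)}$ generate $\per\sG$.
\end{lemma}
\begin{proof}
We work in the triangulated category $H^0(\Tw\sU)$. Let $\sX$ consist of all $X\in\sP$ such that $\Phi X$ lies in the thick subcategory generated by $\Phi a_{(1,0)}$ and $\Phi a_{(1,1)}$. Since $\Phi$ induces an exact functor, $\sX$ is a thick subcategory of $H^0(\sP)$.

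Suppose that $a_{(g,0)},a_{(g,1)}\in\sX$ for some $g\in G$. We claim that $gY_i\in\sX$ for both values of $i$. Take $X$ and $z$ from Lemma \ref{omega}(3). Then $X\in\sX$, and there is a triangle
$$
\Phi X\longrightarrow X\oplus WX\xrightarrow{\psi_X}X^+\longrightarrow\Phi X[1].
$$
Consider the morphism
$$
\sigma=t_g^7z\otimes\Id:gY_i\longrightarrow\Omega_{i+1}X\otimes gY_i\subset X\oplus WX.
$$
Since $t_g^7z$ is not a coboundary, some chain map $\Omega_{i+1}X\rightarrow\kk$ sends it to $1$. Hence $\sigma$ has a left inverse.

The map $U\oplus U\rightarrow U\oplus W$ that defines $C$ sends $(z,t_g^4z)\otimes\Id$ to $(0,t_g^7z)\otimes\Id$. Therefore $\iota\sigma$ is null-homotopic, that is, $\psi_X\sigma=0$ in $H^0(\Tw\sU)$. So $\sigma$ factors through $\Phi X$, and $gY_i$ is a direct summand of $\Phi X$. On the other hand, $(gY_i)^+$ and $W(gY_i)$ are contractible, and hence $\Phi(gY_i)\cong gY_i$. This proves the claim.

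By Lemma \ref{cones}(2), the subcategory $\sX$ now contains all objects of $\sA$ with index $(g,0)$ or $(g,1)$, as well as $a_{(gs,0)}$ and $a_{(gs,1)}$ for all $s\in S$. Since $S$ generates $G$ as a monoid, induction starting from $g=1$ shows that $\sX$ contains $\sA$. So $\sX=H^0(\sP)$. It remains to apply the exact functor $Z\mapsto(\Tw\sU)(\Phi(-),Z)$ with values in the derived category of $\sG$, which sends $\Phi X$ to the module represented by $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exc}]
Put $e_i=a_{(1,i)}$, $L=L_{(1,0)}$ and $N=N_{(1,0)}$. Properness and assertion (1) follow from Lemmas \ref{proper} and \ref{gener}. By the last assertion of Lemma \ref{proper}, it is enough to check (2) in $\sP$. Let $v=(g,0)$ and $w=(h,0)$. There are no nonzero morphisms from $a_w$ or $b_w$ to $c_v$ or $p_v$. The only basis morphism in the opposite direction is the arrow $c_v\rightarrow b_w$, and it exists exactly when $v=w$.
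\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every countable group embeds in a group with two generators \cite{HNN}. Applying this to $\Gamma\times\ZZ$, we embed $\Gamma$ in an infinite finitely generated group $G$. Let $\sG$ be as in Theorem \ref{exc}.

Choose integers $m_i$ ($i\in\ZZ/k\ZZ$) with sum $m$. Let $\sR$ be the square-zero extension of the disjoint union of $k$ copies of $\sG$ that has objects $(X,i)$, where $X\in\sG$ and $i\in\ZZ/k\ZZ$, and morphism complexes
$$
\sR\big((X,i),(X',j)\big)=\delta_{j,i}\,\sG(X,X')\ \oplus\ \delta_{j,i+1}\,D\sG(X',X)[-m_i].
$$
Here a summand is present only if its Kronecker symbol equals $1$, and the second summands form the square-zero ideal. The dg category $\sR$ is proper, and $G$ acts on it. Put $\sT=\per\sR$.

Composition followed by evaluation at $\Id_X$ gives a morphism of dg modules
$$
\sR\big(-,(X,i+1)\big)[m_i]\longrightarrow D\sR\big((X,i),-\big).
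$$
Up to signs, its components are the identity of $D\sG(X,X')$ and the canonical map $\sG(X',X)\rightarrow DD\sG(X',X)$. It is a quasi-isomorphism because $\sG$ is proper. Hence $\sS(X,i)\cong(X,i+1)[m_i]$ in $\sT$. For $k=1$ we get a quasi-isomorphism of bimodules $\sR[m]\rightarrow D\sR$, so $\sT$ is $m$-Calabi--Yau.

Since $e_0$ and $e_1$ are exceptional, the objects $E_i=(e_0,i)$ and $E_i'=(e_1,i)$ form two $m$-spherical sequences of length $k$. Applying the exact functors $\per\sG\rightarrow\sT$ given by the $k$ copies of $\sG$, we see that $E$ and $E'$ generate all objects $(X,i)$, and hence generate $\sT$. Let $\Lambda$ be the dg endomorphism algebra of $E\oplus E'$. It is proper and derived Morita equivalent to $\sR$. Let $\rho$ be induced by the action of $\Gamma\subset G$ on $\sR$. Then (1) and (3) hold.

By Theorem \ref{exc}(2), we have $\chi\big((gN,0),(hL,0)\big)=\pm\delta_{g,h}$. So the classes of the objects $(hL,0)$, $h\in G$, are linearly independent in $\Kn(\sT)$ and span a copy of the regular representation $\mathbb{Q}G$. Let $\gamma\ne1$. Since $G$ is infinite, it contains infinitely many disjoint pairs $\{h,\gamma h\}$. Hence both $\gamma-1$ and $\gamma+1$ have infinite rank on $\mathbb{Q}G$. This proves (2).
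\end{proof}

\section{Consequences for derived Picard groups}

We first look at the two twists in our examples. Let $v=(1,0)$ or $v=(1,1)$. The object $Y_{|\bar v|}$ has the direct summands $L_{\bar v}$ and $M_v$. So \eqref{list} and \eqref{cross} show that $H^*(F_1)$ and $H^*(F_2)$ are both nonzero for $X=a_v$ and $X'=a_{\bar v}$. It follows that $\sum_l\dim_\kk\Hom_\sT(E,E'[l])\ge4k$. For two sequences that agree up to shifts and renumbering this sum would be $2k$. Thus, over an algebraically closed field, \cite[Theorem 2.7(4)]{Vo} shows that $T_E$ and $T_{E'}$ generate the free group on two generators, whatever $\Gamma$ is.

The group generated by the two twists therefore knows nothing about $\Gamma$. The same can be arranged for the graded algebra of all morphisms between the generators.

\begin{corollary}\label{fixed}
For given $\kk$, $k$ and $m$ there is a finite dimensional graded algebra $H$ such that, for every countable group $\Gamma$, the dg algebra $\Lambda$ of Theorem \ref{main} can be chosen with $H^*(\Lambda)\cong H$.
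\end{corollary}
\begin{proof}
The assertions of Theorem \ref{exc} are preserved by extension of scalars, so we may construct $\sG$ over the prime field and then tensor it by $\kk$. The resulting algebra $H^*(\Lambda)$ is defined over the prime field. There are only countably many such finite dimensional graded algebras, say $H_1,H_2,\dots$. Suppose that for each $n$ some countable group $\Gamma_n$ cannot be realized with $H^*(\Lambda)\cong H_n$. Applying the construction to $\bigoplus_n\Gamma_n$ and restricting $\rho$ to the appropriate summand, we get a contradiction.
\end{proof}

\begin{corollary}\label{fp}
For every integer $m$ there is a proper dg algebra $\Lambda$ such that $\per\Lambda$ is an $m$-Calabi--Yau category generated by two $m$-spherical objects and every finitely presented group embeds both in $\TrPic(\Lambda)$ and in its quotient by the subgroup generated by the shift and all spherical twists.
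\end{corollary}
\begin{proof}
Apply Theorem \ref{main} with $k=1$ to the direct sum of all finitely presented groups, one from each isomorphism class. The subgroup in question is normal, since a conjugate of a spherical twist is a spherical twist.
\end{proof}

In particular, this derived Picard group contains all finite groups, all generalized braid groups of finite rank, infinite simple groups and finitely presented groups with unsolvable word problem. It is not residually finite and does not satisfy the Tits alternative.

Finally, we explain why dg algebras are needed in Theorem \ref{main}. There are uncountably many pairwise nonisomorphic groups with two generators \cite{Neu}, and the next proposition shows that most of them do not occur for finite dimensional algebras.

\begin{proposition}\label{count}
Up to isomorphism, only countably many finitely generated groups embed in derived Picard groups of finite dimensional algebras, even if the ground field is allowed to vary.
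\end{proposition}
\begin{proof}
Let $A$ be a finite dimensional algebra and consider a finitely generated subgroup of $\TrPic(A)$. Represent its generators and their inverses by bounded complexes of finite dimensional bimodules that are projective on each side. The algebra and these complexes are defined over a finitely generated subfield $\kk_0$. A word in the generators is trivial exactly when the corresponding tensor product has cohomology only in degree $0$ and this cohomology is isomorphic to $A$ as a bimodule. By the Noether--Deuring theorem, this can be tested over $\kk_0$. So the subgroup is determined by $\kk_0$ and finitely many matrices over it. There are only countably many such data up to isomorphism.
\end{proof}

\end{document}
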